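\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}

\title[Primitive rank-two lattices in $\Z^4$]{The error term for primitive rank-two lattices in $\Z^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two-term asymptotic formula for the number of primitive rank-two lattices in $\Z^4$ of determinant at most $B$ holds with error $O(B^{12/5+\eps})$, improving Wurzinger's exponent $14/5$. In mean square we obtain the exponent $2+\eps$, where $2$ is best possible.
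\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $1\le k<n$, let $P_{k,n}(B)$ count the primitive lattices $\Lambda\subset\Z^n$ of rank $k$ with $\det(\Lambda)\le B$. A theorem of Schmidt~\cite{Sch} gives an explicit constant $c_{k,n}>0$ such that
\[
P_{k,n}(B)=c_{k,n}B^n+O\big(B^{n-\max\{1/k,\,1/(n-k)\}}\big).
\]
Taking rational spans turns this into a count of rational points on a Grassmannian, with the determinant as height. For $k=1$ and $k=n-1$ it is a count of primitive vectors in a ball. The smallest remaining case is $(k,n)=(2,4)$, where the Grassmannian is the Klein quadric
\begin{equation}\label{eq:klein}
x_1x_2-x_3x_4+x_5x_6=0.
\end{equation}
Here Wurzinger~\cite{Wur} recently isolated a second main term. Defining $\Delta(B)$ by
\[
P_{2,4}(B)=\frac{15}{2\zeta(3)}B^4-\frac{16\log 2}{\pi\zeta(3)}B^3+\Delta(B),
\]
she proved that $\Delta(B)\ll_\eps B^{14/5+\eps}$. Our first result triples the saving over the secondary term.

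\begin{theorem}\label{thm:point}
For $B\ge1$, we have $\Delta(B)\ll_\eps B^{12/5+\eps}$.
\end{theorem}

Since $P_{2,4}(B)$ only changes when $B^2$ is an integer, the best exponent that one can hope for is $2+\eps$. We do not prove this for every $B$, but our second result establishes it on average.

\begin{theorem}\label{thm:mean}
As $B\to\infty$, we have
\[
B^2\ll\Big(\frac1B\int_B^{2B}\Delta(t)^2\dd t\Big)^{1/2}\ll_\eps B^{2+\eps}.
\]
\end{theorem}

In particular, $|\Delta(t)|\le t^{2+\eps}$ for all $t\in[1,B]$ outside a set of measure $O_\eps(B^{1-\eps})$, and $P_{2,4}(B)$ has no third main term of order $B^\theta$ with $\theta>2$. Both theorems are unconditional.

For a smooth cut-off, an error $O(B^{2+\eps})$ follows from work of Getz~\cite{Getz}, as is explained in~\cite{Wur}. The sharp cut-off is tied to the second moment of $L(1,(\frac{-4N}{\cdot}))$ by a formula of Chinta and Pereira J\'unior~\cite{CP} for the number of lattices of given determinant, which builds on Aka--Einsiedler--Wieser~\cite{AEW}. For this moment over $N\le X$, Virtanen~\cite{Vir} obtained the error $O(X^{2/5+\eps})$, and Wurzinger reached the same exponent with the arithmetic weights required for $P_{2,4}$. On this scale our exponents are $1/5$ and $0$. The related sum $\sum_{N\le X}r_3(N)^2$, where $r_3$ counts representations by three squares, was treated by M\"uller~\cite{Mul}; see also~\cite{CKO}. The first moment occurs in the sphere problem, in the work of Chamizo--Iwaniec~\cite{CI}, Heath-Brown~\cite{HBsphere} and Bellotti--Kerr~\cite{BK}. We follow these papers in combining exponential sums with estimates for real characters.

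We keep the two $L$-values in the second moment separate. After Poisson summation this leads to sums of the shape
\[
\sum_{r,k,\ell}\js{k\ell}{r}e\Big(\frac{xr}{k\ell}\Big).
\]
A second Poisson summation, in the longer of the variables $k$ and $\ell$, removes $r$ from the phase. The quadratic large sieve of Heath-Brown~\cite{HB} then applies with no cost for separating variables, and this gives Theorem~\ref{thm:mean}. The two transformations reflect functional equations of the quadratic multiple Dirichlet series of type $A_3$, whose connection with $P_{2,4}$ was found in~\cite{CP}. For Theorem~\ref{thm:point} we also use the oscillation of the phase, through the spacing estimates of Fouvry--Iwaniec~\cite{FI} and Robert--Sargos~\cite{RS}. This handles all sufficiently long intervals of $N$, and shorter intervals are reduced to these by positivity.

\subsection*{Definitions and notation}
A lattice $\Lambda\subset\Z^n$ is \emph{primitive} if $\Q\Lambda\cap\Z^n=\Lambda$, and $\det(\Lambda)$ is its covolume in $\R\Lambda$. We write $e(x)=e^{2\pi ix}$ and $\widehat w(\xi)=\int w(u)e(-\xi u)\dd u$. For odd $k$, we put $\epsilon_k=1$ or $i$ according as $k\equiv1$ or $3\bmod4$.

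In Section~\ref{sec:bounded}, $X$ is large and $\eps>0$ is small and fixed. All lengths of summation are $\gg1$ and $\ll X^{O(1)}$. We write $A\lesssim A'$ if $|A|\ll_\eps X^{C\eps}A'$ for an absolute constant $C$. A quantity is \emph{negligible} if it is $O_{j,\eps}(X^{-j})$ for every $j$. A \emph{weight} is a smooth function supported in a fixed compact subset of $(0,\infty)^d$, each of whose derivatives is bounded independently of all parameters. A summation condition $n\asymp A$ confines $n/A$ to a fixed compact subinterval of $(0,\infty)$.

\section{The fixed-determinant count and its Dirichlet series}

Let $Na(N)$ be the number of primitive rank-two lattices in $\Z^4$ of determinant $\sqrt N$. We shall express $a(N)$ in terms of
\begin{equation}\label{eq:lambda}
\lambda_k(n)=\sum_{f^2\mid(k,n)}f\js{n/f^2}{k/f^2}\qquad(k\ge1\text{ odd},\ n\in\Z).
\end{equation}
These are coefficients of Zagier's $L$-series~\cite{Zag}; see also~\cite{SY}. Only $f^2=(k,n)$ can contribute, so $\lambda_k(n)^2\le(k,n)$. The properties of the Jacobi symbol show that $\lambda_k(n)$ is multiplicative in $k$, has period $k$ in $n$, and satisfies
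\begin{equation}\label{eq:recip}
\lambda_k(mn)=\js mk\lambda_k(n),\qquad\lambda_k(r)=(-1)^{(k-1)(r-1)/4}\lambda_r(k)
\end{equation}
for $(m,k)=1$ and odd $r\ge1$. For $N\ge1$, put
\[
\mathfrak S(N)=\sum_{k\text{ odd}}\frac{\lambda_k(-N)}k=\sum_{\substack{f^2\mid N\\f\text{ odd}}}\frac1fL\Big(1,\Big(\frac{-4N/f^2}{\cdot}\Big)\Big).
\]
The characters on the right are nonprincipal, so
\begin{equation}\label{eq:tail}
\sum_{k\le Y,\ k\text{ odd}}\lambda_k(-N)\ll N\log2N
\end{equation}
uniformly in $Y$, and $\mathfrak S(N)\ll(\log2N)^2$. The next lemma is a rearrangement of \cite[Proposition~5.4]{CP}, and its proof follows \cite[Section~2]{Wur}.

\begin{lemma}\label{lem:fixed}
Let $b_N=96$ for $N\equiv1,2\bmod4$, let $b_N=128$ for $N\equiv3\bmod8$, let $b_N=48$ for $N\equiv4,8\bmod16$, and let $b_N=0$ otherwise. Then
\[
a(N)=\sum_{\substack{d^2\mid N\\d\text{ odd}}}\frac{\mu(d)}{d^2}c(N/d^2),\qquad\text{where}\quad c(N)=\frac{b_N}{\pi^2}\mathfrak S(N)^2.
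\]
\end{lemma}

\begin{proof}
Let $A(N)$ count the integer solutions of \eqref{eq:klein} of squared length $N$. Each lattice counted by $Na(N)$ corresponds, through its Pl\"ucker coordinates, to two primitive solutions. Thus $2Na(N)=\sum_{d^2\mid N}\mu(d)A(N/d^2)$, and it suffices to show that $A(N)-A(N/4)=2Nc(N)$.

The two vectors $(x_1\pm x_2,\,x_3\mp x_4,\,x_5\pm x_6)$ run over the pairs of integer vectors of squared length $N$ that are congruent modulo $2$. Hence $A(N)=r_3(N)^2$ for $N\equiv0,3\bmod4$, and $A(N)=r_3(N)^2/3$ otherwise. For $4\nmid N$, Gauss's formula \cite[Theorem~B]{Bat} reads $r_3(N)=\pi^{-1}G_N\sqrt N\,\mathfrak S(N)$. Here $G_N=24$ for $N\equiv1,2\bmod4$, while $G_N=16$ or $0$ for $N\equiv3$ or $7\bmod8$. This settles the case $4\nmid N$. The case $4\mid N$ follows from $r_3(N)=r_3(N/4)$ and $\mathfrak S(N)=\mathfrak S(N/4)$.
\end{proof}

The main terms will come from Koecher's zeta function~\cite{Koe}, which is the sum over all rank-two lattices in $\Z^4$ given by
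\begin{equation}\label{eq:koecher}
\mathcal K(s)=\sum_\Lambda\det(\Lambda)^{-s}=\zeta(s)\zeta(s-1)\sum_{N\ge1}a(N)N^{1-s/2}\qquad(\Re s>4).
\end{equation}
Its continuation is classical. To obtain the residues we include a proof, using a truncated fundamental domain as in~\cite{ZagRS}.

\begin{lemma}\label{lem:koecher}
The function $\mathcal K(s)$ continues meromorphically to $\mathbb C$ and has polynomial growth in vertical strips. Its only poles in $\Re s\ge2$ are simple poles at $4$ and $3$, with residues $\pi^4/3$ and $-8\pi\log2$.
\end{lemma}

\begin{proof}
For $v>0$ and $z$ in the upper half-plane $\mathbb H$, let
\[
\Theta(v,z)=\sum_{\mathbf a,\mathbf b\in\Z^4}\exp\big(-\pi v\|z\mathbf a+\mathbf b\|^2/\Im z\big).
\]
Poisson summation gives $\Theta(v,z)=v^{-4}\Theta(1/v,z)$. Let $\mathcal F$ be the standard fundamental domain for $\mathrm{SL}_2(\Z)$. We integrate over $\mathcal F\cap\{\Im z\le Y\}$ with the hyperbolic measure, let $Y\to\infty$, and sort the terms by the rank of $(\mathbf a,\mathbf b)$. Rank zero gives $\pi/3+o(1)$.

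Put $\vartheta(u)=\sum_{\mathbf0\ne\mathbf a\in\Z^4}e^{-\pi u\|\mathbf a\|^2}$. By Jacobi's four-square theorem, the Mellin transform of $\vartheta$ is $8\pi^{-s}\Gamma(s)(1-4^{1-s})\zeta(s)\zeta(s-1)$. Its value at $s=1$ is $\kappa=-8\pi^{-1}\log2$. Since $\vartheta(u)=u^{-2}+O(1)$ as $u\to0$, the terms of rank one unfold to
\[
\int_0^Y\vartheta(v/y)\frac{\mathrm dy}{y^2}+o(1)=\frac1v\int_{v/Y}^\infty\vartheta(u)\dd u+o(1)=\frac Y{v^2}+\frac\kappa v+o(1).
\]

If $\mathbf a,\mathbf b$ is a basis of $\Lambda$, then $\|z\mathbf a+\mathbf b\|^2/\Im z=2\det(\Lambda)\cosh\rho$, where $\rho$ is the hyperbolic distance from $z$ to a point determined by the basis. Summing over all bases unfolds $\mathcal F$ to four copies of $\mathbb H$. As $\int_{\mathbb H}e^{-t\cosh\rho}=2\pi e^{-t}/t$, rank two gives $I(v)+o(1)$, where
\[
I(v)=4\sum_\Lambda\frac{e^{-2\pi v\det(\Lambda)}}{v\det(\Lambda)}.
\]

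The terms involving $Y$ cancel from the functional equation. Hence $J(v)=\pi/3+\kappa/v+I(v)$ satisfies $J(v)=v^{-4}J(1/v)$. Taking the Mellin transform of $I$, we find that
\[
4(2\pi)^{1-s}\Gamma(s-1)\mathcal K(s)=\int_1^\infty I(v)(v^s+v^{4-s})\frac{\mathrm dv}v+\frac\pi3\Big(\frac1{s-4}-\frac1s\Big)+\kappa\Big(\frac1{s-3}-\frac1{s-1}\Big).
\]
This gives the continuation, the residues and a functional equation under $s\mapsto4-s$. The growth estimate follows by the Phragm\'en--Lindel\"of principle.
\end{proof}

Finally, we compute two finite Fourier transforms. They require no coprimality conditions, which is the reason for using $\lambda_k$ in place of the Jacobi symbol.

\begin{lemma}\label{lem:fourier}
For odd $k,\ell\ge1$ and $r\in\Z$, we have
\begin{align}
\sum_{n\bmod k}\lambda_k(n)e\Big(\frac{rn}k\Big)&=\epsilon_k\sqrt k\,\lambda_k(r),\label{eq:ft1}\\
\sum_{n\bmod k\ell}\lambda_k(n)\lambda_\ell(n)e\Big(\frac{rn}{k\ell}\Big)&=\epsilon_{k\ell}\sqrt{k\ell}\sum_{\substack{df\mid(k,\ell)\\f^2\mid r}}\mu(d)f\,\lambda_{k/(df)}(r/f^2)\lambda_{\ell/(df)}(r/f^2).\label{eq:ft2}
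\end{align}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, \eqref{eq:recip} and quadratic reciprocity, it suffices to prove \eqref{eq:ft1} for $k=p^a$. The left-hand side is then $\sum_bp^{(a-b)/2}g_b$, summed over $0\le b\le a$ with $b\equiv a\bmod2$, where $g_b=\sum_{n\bmod p^b}(\frac n{p^b})e(rn/p^b)$. We have $g_0=1$, and for $b\ge1$
\[
g_b=\begin{cases}p^b\mathbf1_{p^b\mid r}-p^{b-1}\mathbf1_{p^{b-1}\mid r}&\text{if $b$ is even},\\
\epsilon_p\,p^{b-1/2}\big(\frac{r/p^{b-1}}p\big)\mathbf1_{p^{b-1}\mid r}&\text{if $b$ is odd}.\end{cases}
\]
Summing over $b$ gives \eqref{eq:ft1}.

For \eqref{eq:ft2} we use the following combination, modelled on the coefficients of the $A_3$ series in~\cite{Wen}. We claim that
\begin{equation}\label{eq:Omega}
\Omega_{k,\ell}(n):=\sum_{\substack{f\mid(k,\ell)\\f^2\mid n}}f\,\lambda_{k/f}(n/f^2)\lambda_{\ell/f}(n/f^2)=\sum_{h^2\mid(k,\ell,n)}h^2\lambda_{k\ell/h^4}(n/h^2).
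\end{equation}
By multiplicativity and periodicity, we may take $k=p^a$, $\ell=p^b$ and $n=p^cn_0$, with $a\le b$ and $p\nmid n_0$. Note that $\lambda_{p^a}(n)=(\frac{n_0}p)^ap^{\min(a,c)/2}$ if $\min(a,c)$ is even, and that $\lambda_{p^a}(n)=0$ otherwise. Put
\[
u_i=\min(a-i,c-2i),\qquad u_i'=\min(b-i,c-2i),\qquad v_j=\min(a+b-4j,c-2j).
\]
After removing the factor $(\frac{n_0}p)^{a+b}$, the claim becomes
\[
\sum_{\substack{i\ge0,\ u_i\ge0\\u_i,\,u_i'\text{ even}}}p^{i+(u_i+u_i')/2}=\sum_{\substack{0\le2j\le\min(a,c)\\v_j\text{ even}}}p^{2j+v_j/2}.
\]
The function $i\mapsto u_i$ is strictly decreasing on $\Z$, with $u_0=\min(a,c)$ and $u_{c-b}=a+b-c$. We match the terms by $2j=u_i$. In the ranges $i\le c-b$ and $2j\ge a+b-c$, we have $u_i=a-i$, $u_i'=b-i$ and $v_j=a+b-4j$. Terms occur only when $a+b$ is even, and they all equal $p^{(a+b)/2}$. In the complementary ranges, $u_i'=c-2i$ and $v_j=c-2j$, so terms occur only when $c$ is even. In that case $u_i$ takes every even value, and matching terms equal $p^{j+c/2}$. This proves \eqref{eq:Omega}.

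Applying \eqref{eq:ft1} to each term on the right of \eqref{eq:Omega} gives
\[
\sum_{n\bmod k\ell}\Omega_{k,\ell}(n)e\Big(\frac{rn}{k\ell}\Big)=\epsilon_{k\ell}\sqrt{k\ell}\,\Omega_{k,\ell}(r).
\]
By M\"obius inversion, $\lambda_k(n)\lambda_\ell(n)=\sum_{d\mid(k,\ell),\,d^2\mid n}\mu(d)d\,\Omega_{k/d,\ell/d}(n/d^2)$. The left-hand side of \eqref{eq:ft2} is therefore $\epsilon_{k\ell}\sqrt{k\ell}\sum_{d\mid(k,\ell)}\mu(d)\Omega_{k/d,\ell/d}(r)$, as required.
\end{proof}

\section{Lattices of bounded determinant}\label{sec:bounded}

For $x>0$, put
\[
E(x)=\sum_{N\le x}c(N)-A_1x-A_2\sqrt x,\qquad A_1=\frac{5\pi^4}{32\zeta(3)},\quad A_2=-\frac{42\log2}\pi.
\]
Both theorems follow from one main lemma.

\begin{lemma}\label{lem:main}
We have $E(x)\lesssim X^{1/5}$ for $x\in[X,2X]$, and $\int_X^{2X}E(x)^2\dd x\lesssim X$.
\end{lemma}

From now on $Z=X^{1/5}$. The proof has five steps.
\begin{enumerate}
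\item Section~\ref{sec:decomp} splits $E(x)$ into sums $S(x;H,K,L)$. In these, $N$ runs over a smoothed interval of length $H$, and the two factors $\mathfrak S(N)$ are replaced by pieces of lengths $K\le L$.
\item Section~\ref{sec:poisson} transforms $S$ twice by Poisson summation.
\item Section~\ref{sec:sieve} applies the quadratic large sieve. This bounds $S$ in mean square, and gives $S\lesssim Z$ for $H\ge Z^3$.
\item Section~\ref{sec:exp} shows that $S\lesssim Z$ for $H\ge KZ$.
\item Section~\ref{sec:short} extends this bound to all shorter intervals.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:point} and~\ref{thm:mean}]
The sums of $\mu(d)d^{-4}$ and $\mu(d)d^{-3}$ over odd $d$ are $96/\pi^4$ and $8/(7\zeta(3))$. By Lemma~\ref{lem:fixed}, therefore,
\[
\sum_{N\le x}a(N)=\frac{15}{\zeta(3)}x-\frac{48\log2}{\pi\zeta(3)}\sqrt x+E_1(x),\qquad E_1(x)=\sum_{d\text{ odd}}\frac{\mu(d)}{d^2}E(x/d^2).
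\]
Since $E$ is bounded on bounded intervals, Lemma~\ref{lem:main} and Minkowski's inequality give $E_1(x)\lesssim X^{1/5}$ for $x\le X$, and $\int_0^XE_1(x)^2\dd x\lesssim X$. Partial summation shows that
\[
\Delta(\sqrt x)=xE_1(x)-\int_0^xE_1(t)\dd t,
\]
and both upper bounds follow. For large $N$, the function $-\Delta(\sqrt x)$ has derivative $\gg N$ on $(N,N+1)$. Hence $\int_N^{N+1}\Delta(\sqrt x)^2\dd x\gg N^2$, which gives the lower bound.
\end{proof}

\subsection{Decomposing the sharp cut-off}\label{sec:decomp}
Let $H_0$ be the largest power of $2$ not exceeding $X^{1-\eps}$. Fix a real weight $V$ with $\sum_{j\ge0}V(u/2^j)=1$ for $u\ge1$, and put
\[
D_K(N)=\sum_{k\text{ odd}}\frac{\lambda_k(-N)}kV\Big(\frac kK\Big).
\]
By \eqref{eq:lambda}, we have $D_K(N)\ll\log2K$ for all $N\in\Z$. Call a Schwartz function $w$ \emph{admissible} if $\widehat w(\xi)$ and $\widehat w(-\xi)$, restricted to $\xi>0$, are weights. For admissible $w$ and a bounded function $\beta$ of period $16$, define
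\begin{equation}\label{eq:S}
S(x;H,K,L)=\sum_{N\in\Z}\beta(N)\,w\Big(\frac{N-x}H\Big)D_K(N)D_L(N).
\end{equation}
Here we always assume that $X/2\le x\le3X$, $1\le H\le H_0$ and $1\le K,L\le X^3$. We also fix a real even Schwartz function $\phi$ such that $\widehat\phi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\begin{lemma}\label{lem:decomp}
With $\beta(N)=b_N/\pi^2$ and a fixed admissible $w$, we have
\[
E(x)-\sum_{H<H_0}\ \sum_{K,L\le X^3}S(x;H,K,L)\lesssim1\qquad(X\le x\le2X),
\]
where $H$, $K$ and $L$ run over $1,2,4,\dots$.
\end{lemma}

\begin{proof}
Let $\Phi(u)=\int_u^\infty\phi$ and $w(u)=\Phi(u)-\Phi(u/2)$. Then $\widehat w(\xi)=(\widehat\phi(2\xi)-\widehat\phi(\xi))/(2\pi i\xi)$, so $w$ is admissible. Since $\mathbf1_{N\le x}-\Phi(N-x)\ll(1+|N-x|)^{-2}$, we may replace the sharp cut-off, at a cost $\lesssim1$, by
\[
\Phi(N-x)=\sum_{H<H_0}w\Big(\frac{N-x}H\Big)+\Phi\Big(\frac{N-x}{H_0}\Big).
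\]
In the terms involving $w$, the integers $N\notin[X/2,3X]$ contribute negligibly. For the other $N$, \eqref{eq:tail} gives $\mathfrak S(N)=\sum_{K\le X^3}D_K(N)+O(X^{-1})$. This produces the sums $S$, with a total error $\lesssim1$.

The last term contributes $\int g(t)\sum_{N\le t}c(N)\dd t$, where $g(t)=H_0^{-1}\phi((t-x)/H_0)$. With negligible error we multiply $g$ by a fixed weight in $t/X$ that equals $1$ on $[1/2,3]$. By Lemma~\ref{lem:fixed} and \eqref{eq:koecher}, the contribution becomes
\[
\frac1{2\pi i}\int_{(2)}\frac{(1-4^{-s-1})\mathcal K(2s+2)}{\zeta(2s+1)}\,G(s)\frac{\mathrm ds}s,\qquad G(s)=\int g(t)t^s\dd t.
\]
Integration by parts gives $G(s)\ll_jX^{\Re s}(1+|s|X^{-\eps})^{-j}$. By Lemma~\ref{lem:koecher}, we may move the contour to $\Re s=\eps$, where the integral is $\lesssim1$. The residues add up to $A_1G(1)+A_2G(1/2)$. Since $\int\phi=1$ and all higher moments of $\phi$ vanish, Taylor's formula gives $G(1)=x+O_\eps(1)$ and $G(1/2)=\sqrt x+O_\eps(1)$.
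\end{proof}

\subsection{Two applications of Poisson summation}\label{sec:poisson}
For $T\ge X^\eps$ and $1/2\le y\le3$, consider sums of the form
\begin{equation}\label{eq:Sigma}
\Sigma(y)=\frac1{R\sqrt{KL}}\sum_{r\text{ odd}}\sum_{k,\ell}\gamma(r,k,\ell)\lambda_r(k)\lambda_r(\ell)W\Big(\frac rR,\frac kK,\frac\ell L\Big)e\Big(yT\frac{rKL}{Rk\ell}\Big).
\end{equation}
Here $W$ is a weight, $\gamma$ is bounded and has period $16$ in each variable, and neither depends on $y$. We call $(R,K,L,T)$ the \emph{parameters} of $\Sigma$, and always write
\[
M=RT/L.
\]

\begin{lemma}\label{lem:first}
The function $S(Xy;H,K,L)$ is a linear combination of sums \eqref{eq:Sigma} and their complex conjugates. The coefficients do not depend on $y$, and their absolute values add up to $O(\log X)$. The parameters $(R',K',L',T)$ that occur satisfy
\[
T=X/H,\qquad K'\le K,\qquad K'/L'=K/L,\qquad R'\le16KL/H.
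\]
\end{lemma}

\begin{proof}
Open $D_K$ and $D_L$, and apply Poisson summation to $N$ modulo $16k\ell$. By the Chinese remainder theorem and \eqref{eq:recip},
\[
S=\sum_{k,\ell\text{ odd}}\frac{HV(k/K)V(\ell/L)}{16(k\ell)^2}\sum_{r\ne0}\gamma_0(r,k,\ell)\,\widehat w\Big(\frac{rH}{16k\ell}\Big)e\Big(\frac{-rXy}{16k\ell}\Big)\sum_{n\bmod k\ell}\lambda_k(n)\lambda_\ell(n)e\Big(\frac{rn}{k\ell}\Big),
\]
where $\gamma_0=(\frac{-1}{k\ell})\sum_{n\bmod16}\beta(k\ell n)e(rn/16)$. Insert \eqref{eq:ft2}, and replace $(k,\ell,r)$ by $(dfk,\,df\ell,\,\pm2^jf^2r)$, with the new $r$ odd and positive. By \eqref{eq:recip}, the product $\lambda_k(\pm2^jr)\lambda_\ell(\pm2^jr)$ equals $\lambda_r(k)\lambda_r(\ell)$ up to a sign that can be absorbed in $\gamma$. For fixed $d,f,j$ and choice of sign, we obtain $\mu(d)/(2^jdf^2)$ times a sum \eqref{eq:Sigma} or its conjugate, with
\[
K'=\frac K{df},\qquad L'=\frac L{df},\qquad R'=\frac{16KL}{2^jf^2H}.
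\]
The weight, up to conjugation, is $W(\rho,u,v)=(uv)^{-3/2}V(u)V(v)\widehat w(\pm\rho/(uv))$. The sum is empty unless $R',K',L'\gg1$. In particular $d\ll K$, which gives the bound for the coefficients.
\end{proof}

The second transformation leads to the sums
\begin{equation}\label{eq:star}
\Sigma^*(y)=\frac1{R\sqrt{KM}}\sum_{\substack{r\asymp R\\r\text{ odd}}}\sum_{k\asymp K}\sum_{m\asymp M}\alpha_r\alpha_k'\alpha_m''\,\lambda_r(k)\lambda_r(m)\,e\bigg(\frac T2\sqrt{\frac{ymK}{Mk}}\bigg),
\end{equation}
whose coefficients $\alpha_r,\alpha_k',\alpha_m''$ have modulus at most $1$ and do not depend on $y$.

\begin{lemma}\label{lem:second}
Up to a negligible error, $|\Sigma(y)|$ is bounded by an integral of sums $|\Sigma^*(y)|$ against a measure of mass $O(1)$ that does not depend on $y$.
\end{lemma}

We use the method of stationary phase in the following form.

\begin{lemma}\label{lem:phase}
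Fix a real number $\nu\ne0,1$. Let $W(u,\mathbf z)$ be a weight and let $F\gg X^\eps$. Then there is a weight $W^*$ such that, for $\sigma\asymp1$, $\tau\in\R$ and every $j$,
\begin{multline*}
\int W(u,\mathbf z)\,e\big(F(\sigma u^\nu-\operatorname{sgn}(\nu)\tau u)\big)\dd u\\
=F^{-1/2}W^*(\sigma,\tau,\mathbf z)\,e\big(C_\nu F\sigma^{1/(1-\nu)}\tau^{\nu/(\nu-1)}\big)+O_j\big((F+F|\tau|)^{-j}\big).
\end{multline*}
Here $C_\nu=(1-\nu)|\nu|^{\nu/(1-\nu)}$, and the main term is zero unless $\tau$ is positive and $\tau\asymp1$.
\end{lemma}

\begin{proof}
For $\tau$ outside a suitable compact subinterval of $(0,\infty)$, we integrate by parts. Otherwise we substitute $u=u_0v$, where $u_0=(|\nu|\sigma/\tau)^{1/(1-\nu)}$. The phase becomes $\omega(v^\nu-\nu v)$ with $\omega=F\sigma u_0^\nu$. Its only critical point is $v=1$, which is nondegenerate. By \cite[Chapter~VIII, Proposition~3]{Stein}, the integral is $\omega^{-1/2}e((1-\nu)\omega)$ times a function whose derivatives in $\log\omega$ are all bounded. The same applies after differentiating the amplitude $u_0W(u_0v,\mathbf z)$ in $u_0$ and $\mathbf z$. Inserting smooth cut-offs in $\sigma$ and $\tau$ gives $W^*$.
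\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Apply Poisson summation to $\ell$ modulo $16r$. By the Chinese remainder theorem and \eqref{eq:ft1}, the sum over $\ell$ in \eqref{eq:Sigma} equals
\[
\lambda_r(k)\frac L{\sqrt r}\sum_{m\in\Z}\gamma^*(r,k,m)\lambda_r(m)\int W\Big(\frac rR,\frac kK,u\Big)e\big(T(\sigma u^{-1}+\tau u)\big)\dd u,
\]
where $\gamma^*$ is bounded and has period $16$ in each variable, $\sigma=yrK/(Rk)$ and $\tau=mR/(16Mr)$. We use Lemma~\ref{lem:phase} with $\nu=-1$. The new phase $2T\sqrt{\sigma\tau}$ is the one in \eqref{eq:star}, and
\[
\frac1{R\sqrt{KL}}\cdot\frac L{\sqrt{RT}}=\frac1{R\sqrt{KM}}.
\]
The new amplitude is a weight in $(r/R,k/K,m/M,y)$. We separate its variables by Mellin inversion, and split $r,k,m$ into classes modulo $16$ to remove $\gamma^*$.
\end{proof}

\subsection{Bounds from the quadratic large sieve}\label{sec:sieve}
The aim of this section is the following pair of estimates.

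\begin{lemma}\label{lem:sievebound}
If $K\le L$, then
\[
\Sigma(y)\lesssim1+(KT/L)^{1/2}\qquad\text{and}\qquad\int_1^2|\Sigma(y)|^2\dd y\lesssim1.
\]
\end{lemma}

By Lemma~\ref{lem:first}, it follows that for $K\le L$ we have
\begin{gather}
\int_X^{2X}|S(x;H,K,L)|^2\dd x\lesssim X,\label{eq:Smean}\\
S(x;H,K,L)\lesssim Z\qquad\text{if }H\ge Z^3.\label{eq:Slong}
\end{gather}

Heath-Brown's inequality \cite[Corollary~3]{HB} shows that, for $Y_1,Y_2\ge1$ and $|a_n|\le1$,
\begin{equation}\label{eq:HB}
\sum_{s\le Y_1}\mu(s)^2\bigg|\sum_{\substack{n\le Y_2\\n\text{ odd}}}a_n\js sn\bigg|^2\ll_\eps(Y_1Y_2)^\eps(Y_1+Y_2)Y_2.
\end{equation}
We first adapt it to the coefficients $\lambda_r$.

\begin{lemma}\label{lem:Q}
Let $|\alpha_r|\le1$. For positive integers $k\ll K$ and $m\ll M$, put
\[
Q(k,m)=\frac1R\sum_{\substack{r\asymp R\\r\text{ odd}}}\alpha_r\lambda_r(k)\lambda_r(m).
\]
Then $Q=Q_1+Q_2$, where $Q_1(k,m),Q_2(k,m)\lesssim1$ and
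\[
\sum_{k,m}|Q_1(k,m)|^2\lesssim\frac{KM}R,\qquad\sum_{k,m}|Q_2(k,m)|\lesssim\sqrt{KM}.
\]
In particular, $\sum_{k,m}|Q(k,m)|^2\lesssim KM/R+\sqrt{KM}$.
\end{lemma}

\begin{proof}
Expand both factors by \eqref{eq:lambda}, with variables $f_1$ and $f_2$. Put $f=[f_1,f_2]$, $k=f_1^2k'$, $m=f_2^2m'$ and $R_f=R/f^2$. The term of $Q(k,m)$ belonging to $(f_1,f_2)$ is
\[
\frac{f_1f_2}R\js{k'}{f/f_1}^2\js{m'}{f/f_2}^2A_f(k'm'),\qquad A_f(n)=\sum_{\substack{r'\asymp R_f\\r'\text{ odd}}}\alpha_{f^2r'}\js n{r'}.
\]
It is $O(f_1f_2/f^2)=O(1)$, and there are $\lesssim1$ such terms for each $(k,m)$. We have $k'm'\ll Y$, where $Y=KM/(f_1f_2)^2$. Write $k'm'=sv^2$ with $s$ squarefree. We assign the term to $Q_1$ if $Y/v^2\ge R_f$, and to $Q_2$ otherwise. For fixed $v$, \eqref{eq:HB} gives
\[
\sum_{s\ll Y/v^2}\mu(s)^2|A_f(sv^2)|^2\lesssim(Y/v^2+R_f)R_f.
\]
We sum over $v$ and use the divisor bound for the number of pairs $(k',m')$ with given product. The part assigned to $Q_1$ has $\ell^2$-norm
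\[
\lesssim\frac{f_1f_2}R(YR_f)^{1/2}=\frac1f\Big(\frac{KM}R\Big)^{1/2}.
\]
By Cauchy's inequality in $s$, the part assigned to $Q_2$ has $\ell^1$-norm
\[
\lesssim\frac{f_1f_2}R\sum_{v\ll\sqrt Y}\frac{\sqrt Y}vR_f\lesssim\frac{\sqrt{KM}}{f^2}.
\]
The lemma follows because $\sum_{f_1,f_2\ll R}1/[f_1,f_2]\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sievebound}]
By Lemma~\ref{lem:second} and Minkowski's inequality, it suffices to treat $\Sigma^*$. The sum over $r$ in \eqref{eq:star} is $RQ(k,m)$. The part $Q_2$ contributes $\lesssim1$ for every $y$. By Cauchy's inequality, $Q_1$ contributes $\lesssim(KM/R)^{1/2}=(KT/L)^{1/2}$. This proves the first estimate.

For the second, let $\Sigma_g(y)$ be the contribution of $Q_1$ from the pairs with $(k,m)=g$. As a function of $\sqrt y$, it is an exponential sum whose frequencies are $\gg g^2T/(KM)$ apart. By Cauchy's inequality and the mean value theorem for such sums~\cite{MV},
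\begin{align*}
\int_1^2\Big|\sum_g\Sigma_g(y)\Big|^2\dd y&\lesssim\sum_gg\Big(1+\frac{KM}{g^2T}\Big)\frac1{KM}\sum_{(k,m)=g}|Q_1(k,m)|^2\\
&\lesssim\frac1{KM}\sum_{k,m}(k,m)+\frac1T\sum_{k,m}|Q_1(k,m)|^2\lesssim1+\frac{KM}{RT}.
\end{align*}
Finally, $KM/(RT)=K/L\le1$.
\end{proof}

\subsection{Bounds from the oscillation of the phase}\label{sec:exp}
We now come to the main pointwise estimate.

\begin{lemma}\label{lem:key}
If $K\le L$, $KT\ll Z^4$ and $KM\ll Z^3$, then $\Sigma(y)\lesssim Z$.
\end{lemma}

The parameters in Lemma~\ref{lem:first} satisfy $K'T\le XK/H$ and $K'R'T/L'\le16X(K/H)^2$. Since $X=Z^5$, Lemma~\ref{lem:key} shows that
\begin{equation}\label{eq:Smid}
S(x;H,K,L)\lesssim Z\qquad\text{if }K\le L\text{ and }H\ge KZ.
\end{equation}

The proof rests on two spacing estimates.

\begin{lemma}[{\cite[Theorem~2]{RS}, \cite[Lemma~1]{FI}}]\label{lem:spacing}
Fix a real number $\nu\ne0,1$, and let $F\ge1$. Then\footnote{The sources treat dyadic ranges. Each count is comparable with a mean value of an exponential sum, so the triangle inequality extends the bounds to the ranges used here.}
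\begin{align}
\#\big\{n_1,\dots,n_4\asymp A:\ n_1^\nu+n_2^\nu-n_3^\nu-n_4^\nu\ll A^\nu/F\big\}&\lesssim A^2+A^4/F,\label{eq:RS}\\
\#\big\{j_1,j_2\asymp J,\ h_1,h_2\asymp Y:\ j_1h_1^2-j_2h_2^2\ll JY^2/F\big\}&\lesssim JY+(JY)^2/F.\label{eq:FI}
\end{align}
\end{lemma}

We use them through a variant of the double large sieve of Bombieri and Iwaniec~\cite{BI}, in which one variable is smooth.

\begin{lemma}\label{lem:mv}
Fix a real number $\nu\ne0,1$. Let $(\xi_i)$ be a finite family of real numbers with $X^\eps\ll|\xi_i|\ll F$, and let $\mathcal N$ be the number of pairs $(i,i')$ with $|\xi_i-\xi_{i'}|\le1$. Let $V_i$ be weights, uniformly in $i$. Then
\[
\sum_i\bigg|\sum_nV_i\Big(\frac nA\Big)e\Big(\xi_i\Big(\frac nA\Big)^\nu\Big)\bigg|^2\lesssim A(F\mathcal N)^{1/2}.
\]
\end{lemma}

\begin{proof}
Denote the inner sum by $\Psi_i$. After a dyadic decomposition and complex conjugation, we may assume that all $\xi_i$ are positive and $\asymp F$.

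Suppose first that $A^2\le F$. If $|\xi-\xi_i|\le1/2$, then $V_i(u)e((\xi_i-\xi)u^\nu)$ is a weight. Fourier inversion therefore gives
\[
\Psi_i\ll\Psi(\xi):=\int_\R\bigg|\sum_{n\asymp A}e\Big(\xi\Big(\frac nA\Big)^\nu+\frac{tn}A\Big)\bigg|\frac{\mathrm dt}{1+t^2}.
\]
We apply H\"older's inequality in $t$, majorise the range $|\xi|\ll F$ by a Fej\'er kernel and use \eqref{eq:RS}. This gives $\int_{|\xi|\ll F}\Psi(\xi)^4\dd\xi\lesssim FA^2+A^4\ll FA^2$. The function $\eta(\xi)=\#\{i:|\xi-\xi_i|\le1/2\}$ satisfies $\int\eta^2\le\mathcal N$. Hence, by Cauchy's inequality,
\[
\sum_i|\Psi_i|^2\ll\int\eta(\xi)\Psi(\xi)^2\dd\xi\lesssim(\mathcal NFA^2)^{1/2}.
\]

Now suppose that $A^2>F$. By Poisson summation and Lemma~\ref{lem:phase}, up to a negligible error, $\Psi_i$ is $AF^{-1/2}$ times a sum of the same kind. The new sum has length $F/A<F^{1/2}$, exponent $\nu/(\nu-1)$ and frequency $C_\nu F(\xi_i/F)^{1/(1-\nu)}$. The differences between the frequencies change by bounded factors, and hence so does $\mathcal N$. The first case now gives the bound $A^2F^{-1}\cdot FA^{-1}(F\mathcal N)^{1/2}$.
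\end{proof}

The next lemma deals with a single value of $r$.

\begin{lemma}\label{lem:periodic}
Let $\chi$ be a function of period $q$ with $\chi\ll1$, let $W$ be a weight, and let $T\gg X^\eps L$. Put
\[
U=\frac1L\sum_k\bigg|\sum_\ell\chi(\ell)W\Big(\frac kK,\frac\ell L\Big)e\Big(T\frac{KL}{k\ell}\Big)\bigg|^2.
\]
\begin{enumerate}
\item[(a)] If $L^2\ll T$, then $U\lesssim K+(KT)^{1/2}$.
\item[(b)] If $K\le Z$, $LZ^2\ll KT\ll Z^4$ and $qKT\ll LZ^3$, then $U\lesssim Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand the square. The terms $\ell=\ell'$ contribute $O(K)$. The other terms are sums over $k$ as in Lemma~\ref{lem:mv}, with $\nu=-1$ and frequencies $\xi=T(L/\ell-L/\ell')$. We have $T/L\ll|\xi|\ll T$, and $\mathcal N\lesssim L^2$ by \eqref{eq:RS}. Cauchy's inequality over $(\ell,\ell')$ bounds their contribution by $\lesssim(KLT^{1/2})^{1/2}\ll(KT)^{1/2}$.

For (b), note that the hypotheses imply $L\ll Z^2$. Trivially $U\ll KL$, so we may assume that $KL>Z^2$. Put $J=\lceil KL/Z^2\rceil$, so that $J\ll\min(K,L)$. We apply van der Corput's inequality to the sum over $\ell$, and sum over $k$ before taking absolute values. This gives
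\[
U\ll Z^2+\frac1J\sum_{1\le j<J}|U_j|,
\]
where $U_j$ is the sum over $k$ and $\ell$ of the term at $\ell$ times the conjugate of the term at $\ell+j$. With $\delta=j/L$ and $u=(\ell+j/2)/L$, we have
\[
\frac L\ell-\frac L{\ell+j}=\frac\delta{u^2}+\frac{\delta^3}{u^2(4u^2-\delta^2)}.
\]
Since $T\delta^3\ll TK^3/Z^6\ll1$, the last term can be absorbed in the weight. Thus
\[
U_j=\sum_{k,\ell}\chi(\ell)\overline{\chi(\ell+j)}\,W_j\Big(\frac kK,u\Big)e\Big(\frac{T\delta K}{ku^2}\Big),
\]
where the $W_j$ are weights, uniformly in $j$.

Restrict to $J_1\le j<2J_1$, where $1\le J_1\le J$, and put $F=TJ_1/L$ and $Y=qF/L$. The hypotheses give
\begin{equation}\label{eq:sizes}
F\gg X^\eps,\qquad L+F\ll KT/Z^2\ll Z^2,\qquad J_1\ll Z,\qquad Y\ll Z.
\end{equation}
Apply Poisson summation to $\ell$ modulo $q$, followed by Lemma~\ref{lem:phase} with $\nu=-2$. Up to a negligible error,
\[
U_j=\frac L{F^{1/2}}\sum_{h\asymp Y}\rho_j(h)\sum_kV_{j,h}\Big(\frac kK\Big)e\Big(\xi_{j,h}\Big(\frac kK\Big)^{-1/3}\Big),\qquad\xi_{j,h}=C_{-2}F\Big(\frac{jh^2}{J_1Y^2}\Big)^{1/3}.
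\]
Here the $V_{j,h}$ are weights, and
\[
|\rho_j(h)|=\frac1q\bigg|\sum_{n\bmod q}\chi(n)\overline{\chi(n+j)}\,e(-hn/q)\bigg|.
\]
Parseval's identity gives $\sum_{j,h}|\rho_j(h)|^2\ll J_1(1+Y/q)=F(L+F)/T$. For the family $(\xi_{j,h})$, \eqref{eq:FI} and \eqref{eq:sizes} give $F\mathcal N\lesssim FJ_1Y+(J_1Y)^2\ll Z^4$. By Cauchy's inequality and Lemma~\ref{lem:mv}, we conclude that
\[
\frac1J\sum_j|U_j|\lesssim\frac LJ\Big(\frac{K(L+F)}T\Big)^{1/2}(F\mathcal N)^{1/4}\lesssim\frac{Z^2}K\cdot\frac KZ\cdot Z=Z^2.
\]
Summing over dyadic $J_1$ proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $KT/L\le X^\eps Z^2$, then Lemma~\ref{lem:sievebound} suffices. We may therefore assume that
\[
KT>X^\eps LZ^2,\qquad\text{whence}\qquad K\le L\ll Z^2\quad\text{and}\quad T\gg X^\eps L.
\]

Suppose first that $L^2\le T$ or $K\le Z$. In \eqref{eq:Sigma}, fix $r$ and the class of $k$ modulo $16$. Expand $\lambda_r(\ell)$ by \eqref{eq:lambda} and replace $\ell$ by $f^2\ell$. There are $\lesssim1$ values of $f$, since $f^2\mid r$. Now apply Cauchy's inequality in $k$, using
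\begin{equation}\label{eq:l2}
\sum_{k\asymp K}\lambda_r(k)^2\le\sum_{k\asymp K}(r,k)\lesssim K.
\end{equation}
We obtain $|\Sigma(y)|^2\lesssim\max U$. The maximum is over sums as in Lemma~\ref{lem:periodic}, with $q=16r/f^2$ and with $L/f^2$ and $yTr/R$ in place of $L$ and $T$. If $L^2\le T$, part (a) gives $U\lesssim Z^2$. If $K\le Z$, part (b) gives the same bound, because $qKT/(L/f^2)\asymp KM\ll Z^3$.

It remains to treat the case where $L^2>T$ and $K>Z$. Then $M\ll Z^2$, and by Lemma~\ref{lem:second} it suffices to bound $\Sigma^*$. Apply Cauchy's inequality to $r$ and $m$ in \eqref{eq:star}, using the analogue of \eqref{eq:l2} for $m$. Majorise the range of $m$ by a nonnegative weight $V_0$ and expand the square. This gives
\[
|\Sigma^*(y)|^2\lesssim\frac1K\sum_{k,k'\asymp K}|Q(k,k')|\,\bigg|\sum_mV_0\Big(\frac mM\Big)e\Big(\xi_{k,k'}\Big(\frac mM\Big)^{1/2}\Big)\bigg|,
\]
where $Q$ is as in Lemma~\ref{lem:Q} with $\alpha_r=1$, and
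\[
\xi_{k,k'}=\tfrac12T\sqrt y\,\big((K/k)^{1/2}-(K/k')^{1/2}\big).
\]
The terms $k=k'$ contribute $\lesssim M$. For $k\ne k'$ we have $X^\eps\ll T/K\ll|\xi_{k,k'}|\ll T$, and \eqref{eq:RS} gives $T\mathcal N\lesssim K^2(T+K^2)\ll(KL)^2$. By Cauchy's inequality and Lemmas~\ref{lem:Q} and~\ref{lem:mv},
\[
|\Sigma^*(y)|^4\lesssim M^2+\frac1{K^2}\Big(\frac{K^2}R+K\Big)MKL=M^2+KT+LM\ll Z^4.\qedhere
\]
\end{proof}

\subsection{Bounds for the remaining short intervals}\label{sec:short}
When $K=L$, the product $D_K(N)D_L(N)$ is nonnegative. This allows us to enlarge the interval until the preceding estimates apply.

\begin{lemma}\label{lem:positive}
For $1\le K\le X^3$ and $X/2\le x\le3X$, we have
\[
\sum_{|N-x|\le\min(KZ,Z^3)}D_K(N)^2\lesssim Z.
\]
\end{lemma}

\begin{proof}
Let $H_1$ be the least power of $2$ with $H_1\ge\min(KZ,Z^3)$, so that $H_1<H_0$. Fix a Schwartz function $\omega\ge\mathbf1_{[-1,1]}$ such that $\widehat\omega$ is supported in $[-1,1]$. Comparing Fourier transforms shows that
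\[
\omega\Big(\frac u{H_1}\Big)=\sum_{H_1\le H<H_0}\frac{H_1}H\,w_H\Big(\frac uH\Big)+\frac{H_1}{H_0}\,w_0\Big(\frac u{H_0}\Big),
\]
where $H$ runs over powers of $2$ and
\[
\widehat w_H(\xi)=\widehat\omega(H_1\xi/H)\big(\widehat\phi(\xi)-\widehat\phi(2\xi)\big),\qquad\widehat w_0(\xi)=\widehat\omega(H_1\xi/H_0)\widehat\phi(\xi).
\]
Put $u=N-x$, multiply by $D_K(N)^2$ and sum over $N\in\Z$. The functions $w_H$ are admissible, uniformly in $H$. Their total contribution is therefore $\lesssim Z$, by \eqref{eq:Slong} and \eqref{eq:Smid} with $\beta=1$ and $L=K$.

The function $w_0$ is uniformly of rapid decay, so only $1\le N\le4X$ matter in the last term. Up to a constant factor, $D_K(N)$ has the form $Q(N,1)$ of Lemma~\ref{lem:Q}, with $(K,X,1)$ in place of $(R,K,M)$. Hence the last term contributes
\[
\lesssim\frac{H_1}{H_0}\Big(\frac XK+X^{1/2}\Big)\lesssim\frac{H_1}K+\frac{H_1}{X^{1/2}}\ll Z.\qedhere
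\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
There are $O((\log X)^3)$ sums $S$ in Lemma~\ref{lem:decomp}, and by symmetry we may assume that $K\le L$. The mean square estimate follows from \eqref{eq:Smean}.

If $H\ge\min(KZ,Z^3)$, then $S(x;H,K,L)\lesssim Z$ by \eqref{eq:Slong} and \eqref{eq:Smid}. Otherwise we use the rapid decay of $w$ in \eqref{eq:S}, which gives
\[
S(x;H,K,L)\ll_\eps1+\sum_{|N-x|\le HX^\eps}\big(D_K(N)^2+D_L(N)^2\big).
\]
We cover the range of $N$ by $O(X^\eps)$ intervals of length $H$. As $H<\min(KZ,Z^3)\le\min(LZ,Z^3)$, Lemma~\ref{lem:positive} applies to both squares on each interval. Thus $S(x;H,K,L)\lesssim Z=X^{1/5}$ in all cases.
\end{proof}

\end{document}
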